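\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\den}{den}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[High powers that are sums of like powers]
{On high powers\\ that are sums of consecutive like powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exponential equation, power sum, Thue--Siegel method, determinant method}
\subjclass[2020]{Primary 11D61, Secondary 11D45, 11J68}

\begin{abstract}
Let $k\ge 3$ be odd and let $r\ne 0$ be an integer. We prove that the number of
$d\le X$ for which
\[
x^k+(x+r)^k+\cdots+(x+(d-1)r)^k=y^n
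\]
is soluble in integers with $y\ne 0$ and $n\ge N$ is $O(X^{100k^3/N})$, and that
it is $O(X^{2/3})$ once $N/k$ exceeds an absolute constant. For $N\le k$ every
even $d$ gives a solution. This extends to odd $k$ and large $n$, with a power
saving, a density theorem of Patel and Siksek for even $k$. We also make their
theorem quantitative and uniform in $r$.
\end{abstract}
\maketitle

\section{Introduction}

Euler's identity $3^3+4^3+5^3=6^3$ is the best known solution of the equation
\begin{equation}\label{eqn:main}
x^k+(x+r)^k+\cdots+(x+(d-1)r)^k=y^n,\qquad x,~y,~n\in\Z,\qquad n\ge 2,
\end{equation}
where $k$, $d\ge 2$ and $r\ne 0$. Most of the literature, surveyed in
\cite{Survey}, concerns particular small values of $d$. For instance, Bennett,
Patel and Siksek \cite{BPS} solved \eqref{eqn:main} for $k=3$, $r=1$ and
$d\le 50$, and Pint\'er \cite{Pinter} has recently given explicit bounds for $n$
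when $d=2$ and $r=1$.

Less is known when $d$ varies. Zhang and Bai \cite{ZB} found a local obstruction
for $k=2$. Patel and Siksek \cite{PS} generalized it, and proved that for each
even $k$ and each $r$, the $d$ for which \eqref{eqn:main} is soluble have natural
density $0$. Gy\H{o}ry, Patel, Pint\'er and Siksek \cite{GPPS} have an analogue
for sums twisted by a character. As is pointed out in \cite{PS}, the density
theorem is false for odd $k$, since the terms can cancel in pairs. The sum is $0$
if $2x+(d-1)r=0$, and it is $(\pm dr/2)^k$ if $2x+(d-1)r=\pm r$. The first of
these solutions is $p$-adically integral for every odd prime $p$, so such primes
give no local obstruction.

\medskip

We use Diophantine approximation to obtain a density theorem for every odd
$k\ge 3$. The number of exceptional $d$ is bounded with a power saving.

\begin{thm}\label{thm:main}
Let $k\ge 3$ be odd, let $r\ne 0$ and let $N\ge 2$. Denote by $\cA_{k,r}(N)$ the
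set of $d\ge 2$ for which \eqref{eqn:main} has a solution with $y\ne 0$ and
$n\ge N$. Then
\begin{enumerate}
\item[(i)] $\#\{d\in\cA_{k,r}(N) : d\le X\}\ll_{k,r,N} X^{100k^3/N}$;
\item[(ii)] $\#\{d\in\cA_{k,r}(N) : d\le X\}\ll_{k,r} X^{2/3}$ provided that
$N\ge 10^{15}k$.
\end{enumerate}
In particular, $\cA_{k,r}(N)$ has natural density $0$ if
$N>\min(100k^3,10^{15}k)$.
\end{thm}

No bound is imposed on $x$, $y$ or $n$. If $N\le k$ then $\cA_{k,r}(N)$ contains
every even $d$, through the solution $(x,y,n)=(r-dr/2,\,dr/2,\,k)$. Hence the
least $N$ for which $\cA_{k,r}(N)$ has density $0$ has order of magnitude exactly
$k$. The numerical constants have not been optimized.

The method also covers Euler's case $n=k$ for all large $k$, of either parity.

\begin{thm}\label{thm:gcd}
Let $k\ge 2$ and $r\ne 0$. If $k$ is odd, disregard the solutions with
$2x+(d-1)r\in\{0,\pm r\}$. Then the number of $d\le X$ for which
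\eqref{eqn:main} has a solution with $\gcd(n,k)\ge 10^7$ is $O_{k,r}(X^{2/3})$.
\end{thm}

For even $k$ and unrestricted $n$ we record the following refinement of the
theorem of Patel and Siksek, whose statement is recovered on taking $m=|r|$. It
needs only a small addition to their argument.

\begin{thm}\label{thm:even}
Let $k\ge 2$ be even. There is a $\delta_k>0$ such that, for each $m\ge 1$, the
number of $d\le X$ for which \eqref{eqn:main} has a solution for \emph{some}
$r\ne 0$ with $\gcd(x,r)\mid m$ is $O_{k,m}(X/(\log X)^{\delta_k})$.
\end{thm}

Theorem~\ref{thm:main} is proved by comparing solutions that belong to different
$d$. A descent attaches to each large solution a rational number $t$ of small
height, and a very good rational approximation to $t^{1/n}$. If many $d$ had
large solutions, then many of the $t$ would be close together, and we rule this
out with an auxiliary function. The underlying principle, that high roots of
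rationals near $1$ are effectively hard to approximate, goes back to Thue, Siegel
and Mahler \cite{Mahler}; see also Bombieri and Mueller \cite{BM}. Bui, Pratt and
Zaharescu \cite{BPZ} used Pad\'e approximation to compare nearby solutions of a
different equation and so obtain a power saving. Small solutions are counted by
the determinant method of Bombieri and Pila \cite{BP} and Heath-Brown \cite{HB}.

\medskip

\noindent\textbf{Remark.} For odd $k\ge 5$ one expects that for almost all $d$
every solution of \eqref{eqn:main}, whatever the value of $n\ge 2$, has
$2x+(d-1)r\in\{0,\pm r\}$. We do not prove this, nor do we reach $N=k+1$. The
descent introduces a factor whose height can only be bounded by $O(d^k)$, and our
argument needs $n/k$ to be large to compensate for it.

\section{Some properties of the power sum}\label{sec:sum}

Throughout, $X$ is large and $\varepsilon>0$ is arbitrarily small. Unless stated
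otherwise, implied constants may depend on $k$, $r$, $\varepsilon$ and on
quantities described as fixed. For $t\in\Q$ we write $\den(t)$ for the
denominator and $H(t)=\max(1,|t|)\den(t)$ for the height. We write $B_k$ for the
$k$-th Bernoulli polynomial.

Put $u=2x+(d-1)r$, so that $2(x+ir)=u+(2i-d+1)r$. The odd power sums of the
numbers $2i-d+1$, for $0\le i<d$, vanish. Thus \eqref{eqn:main} becomes
\begin{equation}\label{eqn:F}
d\,F(u,d)=2^ky^n,\qquad F(u,d)=\sum_{0\le m\le k/2}c_m(d)\,u^{k-2m},
\end{equation}
where
\[
c_m(d)=\binom{k}{2m}\frac{r^{2m}}{d}\sum_{i=0}^{d-1}(2i-d+1)^{2m}
=\binom{k}{2m}\frac{2\,(2r)^{2m}}{(2m+1)\,d}\,B_{2m+1}\Big(\frac{d+1}{2}\Big).
\]
As $B_{2m+1}(1/2)=0$, each $c_m$ is a polynomial in $\Q[d]$ of degree $2m$. Its
leading coefficient is positive, as are its values at integers $d\ge 2$, and
$c_0=1$. We fix a positive integer $\lambda$ with $\lambda c_m\in\Z[d]$ for all
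$m$. From $B_{2m+1}'=(2m+1)B_{2m}$ and $B_{2m}(1/2)=(2^{1-2m}-1)B_{2m}(0)$ we
obtain
\begin{equation}\label{eqn:atzero}
c_m(0)=\binom{k}{2m}(2r)^{2m}B_{2m}\Big(\frac12\Big)\ne 0,\qquad
F(u,0)=(2r)^kB_k\Big(\frac12+\frac{u}{2r}\Big).
\end{equation}
We may also write
\[
F(u,d)=u^k\,\Phi(d/u,1/u),
\]
where $\Phi\in\Q[s_1,s_2]$ has degree at most $k$, and every term of $\Phi-1$ has
degree at least $2$.

\subsection*{Proof of Theorem~\ref{thm:even}}
Let $\delta_k$ be the proportion of elements of the Galois group of $B_k$ that
fix no root. Patel and Siksek \cite[Proposition 3.1]{PS} show that $\delta_k>0$
for even $k$. Let $\mathcal{Q}$ be the set of primes $q\ge k+3$ such that
$q\nmid m$ and $B_k$ has no root modulo $q$. By Chebotarev's theorem,
\[
\sum_{q\in\mathcal{Q},\ q\le X}\frac1q=\delta_k\log\log X+O_{k,m}(1).
\]
Suppose that $q\in\mathcal{Q}$ and $\ord_q(d)=1$. The polynomials $c_j/r^{2j}$
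have $q$-integral coefficients. If $q\nmid r$ then
$F(u,d)\equiv F(u,0)\not\equiv 0\pmod q$ by \eqref{eqn:atzero}. If $q\mid r$ then
$q\nmid x$, and $F(u,d)\equiv(2x)^k\not\equiv 0\pmod q$. In both cases
\eqref{eqn:F} gives $\ord_q(y^n)=1$, which is impossible.

Let $f$ be the indicator function of the $d$ with $\ord_q(d)\ne 1$ for all
$q\in\mathcal{Q}$. It is multiplicative and independent of $r$. For
multiplicative $f$ with $0\le f\le 1$ one has
\[
\sum_{d\le X}f(d)\ll X\exp\Big(-\sum_{p\le X}\frac{1-f(p)}{p}\Big)
\]
(see \cite[Theorem 01]{HT}), and the theorem follows. \qed

\subsection*{Descent}
From now on $k$ and $r$ are fixed. The form of top degree in $F$ is
\[
\frac{(u+rd)^{k+1}-(u-rd)^{k+1}}{2(k+1)rd},
\]
which has no repeated factor. So we can fix $d_0\ge 2^k$, large in terms of $k$
and $r$, such that $F(\cdot,d)$ has no repeated root for $d\ge d_0$. By a
\textbf{solution of exponent $n$} we now mean a triple of integers $P=(d,u,y)$
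satisfying \eqref{eqn:F} and
\[
d_0<d\le X,\qquad u\ge 0,\qquad y\ge 1.
\]
Since $(u,y)$ may be replaced by $(|u|,|y|)$ in \eqref{eqn:F}, it is enough to
count the $d$ occurring in such solutions. If $k$ is odd then $u\ge 1$. Whenever
$u\ge 1$ we put $s_P=(d/u,1/u)$, and we note that $\Phi(s_P)>1$ and $y\ge 2$.

The next lemma is the descent used in \cite{BPS} for $k=3$ and in \cite{Pinter}
for $d=2$, with attention paid to the dependence on $d$.

\begin{lem}\label{lem:descent}
Let $k\ge 3$ be odd. For each solution $P$ of exponent $n$ we can write $u=av^n$,
with $v$ a positive integer and $a\in\Q$, so that the following hold.
\begin{enumerate}
\item[(i)] $H(a)\ll X^k$, and
\begin{equation}\label{eqn:power}
2^{-k}d\,a^k\,\Phi(s_P)=(y/v^k)^n.
\end{equation}
\item[(ii)] Fix integers $\alpha\ge 1$ and $\beta\ne\alpha$. The solutions with a
given value of $t=(2^{-k}d)^\alpha a^\beta$ involve only $O(X^\varepsilon)$
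values of $d$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $b=\lambda c_{(k-1)/2}(d)$, a positive integer of size $O(X^{k-1})$. The
integer $F_1=\lambda F(u,d)/u$ satisfies $F_1\equiv b\pmod u$ and
$duF_1=2^k\lambda y^n$. Define $a>0$ by
\[
\ord_p(a)=
\begin{cases}
\ord_p(u) & \text{if } \ord_p(u)\le\ord_p(2^k\lambda b),\\
\ord_p(2^k\lambda)-\ord_p(db) & \text{otherwise.}
\end{cases}
\]
In the second case $\ord_p(F_1)=\ord_p(b)$, so $\ord_p(u)-\ord_p(a)$ is a
positive multiple of $n$. Hence $u/a$ is the $n$-th power of a positive integer
$v$. The numerator and denominator of $a$ divide $2^k\lambda db$, and
\eqref{eqn:power} is a restatement of \eqref{eqn:F}. This proves (i).

Let $M=2\lambda^2|c_{(k-1)/2}(0)|$, which is a positive integer by
\eqref{eqn:atzero}. If $p\mid d$ and $p\nmid M$ then $p\nmid 2\lambda b$. So
$\ord_p(a)$ is $0$ or $-\ord_p(d)$, and in either case $\ord_p(t)\ne 0$. Thus
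every prime factor of $d$ divides the integer $M'=Mt\den(t)^2\le X^{O(1)}$. The
number of such $d\le X$ is at most
$X^\varepsilon\prod_{p\mid M'}(1-p^{-\varepsilon})^{-1}\ll(XM')^\varepsilon$.
\end{proof}

\subsection*{Bounds from linear forms in logarithms}

\begin{lem}\label{lem:baker}
Let $(d,u,y)$ be a solution of exponent $n\ge 3$ with $u\ge 1$.
\begin{enumerate}
\item[(i)] If $k\ge 3$ is odd then $n\le(\log X)^2$.
\item[(ii)] For any $k\ge 2$, if $n\le(\log X)^2$ then
$\log u\le\exp((\log X)^7)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $u\le X^{2k+2}$ then $2^n\le y^n\le X^{O(1)}$, and we are done. Otherwise
$H(a)\le u^{1/2}$, so $u^{1/2}\le v^n\le u^2$ and $v\ge 2$. Also
$y^n\le u^{k+1}$, so $\log H(y/v^k)\ll\log v$. By Matveev's theorem
\cite{Matveev} there is an absolute constant $C$ such that
\[
\log|\gamma_1^n\gamma_2-1|\ge -C\log(2H(\gamma_1))\log(2H(\gamma_2))\log n
\]
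for all positive rationals $\gamma_1$, $\gamma_2$ with
$\gamma_1^n\gamma_2\ne 1$. Now
\[
0<\Phi(s_P)-1\ll X^2/u^2\le v^{-n/2}.
\]
Using \eqref{eqn:power} we find that $n\log v\ll\log v\,\log X\,\log n$, which
proves (i).

(ii) Let $f\in\Z[u]$ have degree $k\ge 2$ and no repeated root, let $b\ne 0$ be
an integer, and let $H_0$ bound the absolute values of $b$ and of the
coefficients of $f$. B\'erczes, Evertse and Gy\H{o}ry \cite[Theorem 2.1]{BEG}
show that for $n\ge 3$ the integer solutions of $f(u)=by^n$ satisfy
\[
\log\max(1,|u|)\le(6k)^{14n^3k^3}H_0^{8n^2k^3}.
\]
We apply this with $f=\lambda dF(\cdot,d)$, $b=2^k\lambda$ and $H_0=X^{O(1)}$.
\end{proof}

\subsection*{Polynomial solutions}

\begin{lem}\label{lem:poly}
Let $n\ge 2$, and suppose that $U$, $Y\in\Q[d]$ satisfy $dF(U,d)=2^kY^n$.
\begin{enumerate}
\item[(i)] If $n\ge 4k$ then $k$ is odd and $U=0$.
\item[(ii)] If $n\mid k$ then $k$ is odd and $U\in\{0,\pm r\}$.
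\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $U\ne 0$ if $k$ is odd. The non-zero terms $c_mU^{k-2m}$ have
leading coefficients of the same sign. Hence $n\deg Y=k\delta+1$ if $U$ has
degree $\delta\ge 1$. If $U$ is constant, then $n\deg Y$ is $k+1$ for $k$ even
and is $k$ for $k$ odd.

If $n\mid k$, it follows that $k$ is odd and $U$ is constant. As $Y(0)=0$ and
$n\ge 2$, we have $F(U,0)=0$. Inkeri \cite{Inkeri} proved that $B_k$ has no
rational roots other than $0$, $1/2$, $1$. So (ii) follows from
\eqref{eqn:atzero}.

If $n\ge 4k$, then $U$ has degree $\delta\ge 4$, and we argue as Davenport does
in \cite{Davenport}. The rational function
\[
R=\frac{2^kY^n}{dU^k}=1+\frac{c_1}{U^2}+\cdots
\]
has $\deg(R-1)=2-2\delta$, and so $\deg(R'/R)=1-2\delta$. But $dUY\cdot R'/R$ is
a non-zero polynomial. Therefore $2\delta-1\le 1+\delta+(k\delta+1)/n$, which
forces $\delta<3$, a contradiction.
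\end{proof}

\section{A gap principle for solutions of different lengths}\label{sec:gap}

Let $n\ge 2$ and $\alpha\ge 1$ be integers, and let $\sigma\ge 1$, $\theta>0$ and
$V>1$. A \textbf{cluster} with these parameters is a set $\cZ$ of solutions
$P=(d,u,y)$ of exponent $n$, each equipped with a positive rational number $t_P$,
such that
\begin{enumerate}
\item[(a)] $H(t_P)\le X^\sigma$, and $t_P\,\Phi(s_P)^\alpha$ is the $n$-th power
of a rational number;
\item[(b)] $V\le u\le V^{1.1}$;
\item[(c)] $|t_P/t_{P'}-1|\le X^{-\theta}$ for all $P$, $P'\in\cZ$.
\end{enumerate}

\begin{prop}\label{prop:gap}
Fix $\sigma\ge 1$, and let $\cZ$ be a cluster.
\begin{enumerate}
\item[(i)] Fix $N\ge 2$ and suppose that
\[
\alpha=1,\qquad N\le n\le(\log X)^2,\qquad
\theta=\frac{20\sigma}{\lceil N/(2k)\rceil},\qquad V\ge X^{80\sigma}.
\]
Then $t_P$ takes $O(1)$ values on $\cZ$, uniformly in $n$ and $V$.
\item[(ii)] Fix $n$ and $\alpha$, and suppose that $\theta=1280\sigma/n$ and
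$V\ge X^{2560\sigma}$. Then there is a non-zero $\Delta\in\Q[d,u]$ of degree
$O(1)$ such that $t_P$ takes $O(1)$ values on the members of $\cZ$ with
$\Delta(d,u)\ne 0$. Both bounds are uniform in $V$.
\end{enumerate}
\end{prop}

The proof occupies Sections~\ref{sec:aux} and~\ref{sec:end}. In the rest of this
section we deduce Theorems~\ref{thm:main} and~\ref{thm:gcd} from the proposition.

\subsection*{Counting small solutions}
We need the following special case of \cite[Theorem 1]{BHB}; see
\cite[Lemma 6]{Dietmann} for the formulation over $\Q$.

\begin{thm}[Browning and Heath-Brown]\label{thm:BHB}
Let $G\in\Z[x_1,x_2]$ be irreducible over $\Q$, of total degree $\delta$, and of
degree at least $2$ in $x_2$. For $A\ge 1$, the number of integer zeros of $G$
with $|x_1|\le X$ and $|x_2|\le X^A$ is
$O_{\delta,A,\varepsilon}(X^{1/2+\varepsilon})$.
\end{thm}

Call a solution of exponent $n$ \textbf{trivial} if $k$ is odd, $n\mid k$ and
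$u=|r|$.

\begin{lem}\label{lem:curve}
Fix $A\ge 1$, and fix $n\ge 2$ with $n\ge 4k$ or $n\mid k$. Let
$\Delta\in\Q[d,u]$ be non-zero and of degree $O(1)$. The non-trivial solutions of
exponent $n$ with $u\le X^A$ and $\Delta(d,u)=0$ involve
$O(X^{1/2+\varepsilon})$ values of $d$, uniformly in the coefficients of
$\Delta$.
\end{lem}
\begin{proof}
We may suppose that $\Delta$ is irreducible and involves $u$. By
Theorem~\ref{thm:BHB} we may further suppose that $\Delta=g(d)u-f(d)$, with $f$
and $g$ coprime. Let $\delta$ be its total degree. We may assume that there are
more than $\delta^2$ points $(d,u)$ to be counted. By Cramer's rule, some non-zero
integer polynomial of degree at most $\delta$, with coefficients of size
$X^{O(1)}$, vanishes at all of them. By B\'ezout's theorem it is proportional to
$\Delta$. So we can take $f$ and $g$ to have integer coefficients of size
$X^{O(1)}$.

If $g$ is not constant, then $g(d)$ divides the resultant of $f$ and $g$, which
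is a non-zero integer of size $X^{O(1)}$. This leaves $O(X^\varepsilon)$ values
of $d$. Otherwise $u=U(d)$ with $U\in\Q[d]$, and $(d,y)$ is a zero of an
irreducible factor of $2^ky^n-dF(U,d)$. All these factors involve $y$. Since
$y\le X^{O(1)}$, those of degree at least $2$ in $y$ are dealt with by
Theorem~\ref{thm:BHB}. If there is a factor linear in $y$, then
Lemma~\ref{lem:poly} shows that no non-trivial solution has $u=U(d)$.
\end{proof}

\begin{lem}\label{lem:small}
Fix integers $n\ge 2$ and $A\ge 1$. There are $O(X^{9\sqrt{A/n}})$ non-zero
polynomials $\Delta\in\Q[d,u]$ of degree $O(1)$ such that each solution of
exponent $n$ with $u\le X^A$ is a zero of one of them.
\end{lem}
\begin{proof}
The polynomial $\Delta=u$ takes care of $u=0$. Put $\eta=4\sqrt{A/n}$. The
remaining range is covered by $O(X^{2\eta}(\log X)^2)$ boxes
\[
d=d_1(1+w_1),\qquad u=u_1(1+w_2),\qquad 0\le w_1,w_2\le X^{-\eta},
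\]
with $d_0\le d_1\le X$ and $1\le u_1\le X^A$. We find one $\Delta$ for each box.

As $d_0$ is large, every term $d\,c_m(d)u^{k-2m}$ has positive real part for
$(w_1,w_2)$ in a complex polydisc about $0$ whose radius depends only on $k$. So
$y=(2^{-k}dF(u,d))^{1/n}$ is holomorphic there. Fix a large integer $E$ and
consider the $R=nAE^2$ monomials $d^iu^jy^l$ with $0\le i<AE$, $0\le j<E$ and
$0\le l<n$. Each is $O(X^{2AE+kA+1})$ on the polydisc.

Evaluate these monomials at any $R$ solutions in the box, and take the
determinant. Expand the entries as power series in $w_1$, $w_2$. Only products of
$R$ distinct monomials in $w_1$, $w_2$ survive. The degrees of $R$ distinct
monomials in two variables add up to at least $(2\sqrt2/3+o(1))R^{3/2}$, which
exceeds $\frac34R^{3/2}$ for large $E$. The determinant is therefore
\[
\ll X^{(2AE+kA+1)R-\frac34\eta R^{3/2}}=X^{(kA+1-AE)R}.
\]
It is an integer, so it vanishes. Hence a non-zero rational combination of our
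monomials vanishes at every solution in the box. This combination has degree less
than $n$ in $y$. On the other hand $2^ky^n-dF(u,d)$ is irreducible over
$\Q(d,u)$, by Eisenstein's criterion at the prime $d$. We take $\Delta$ to be the
resultant of these two polynomials with respect to $y$.
\end{proof}

\subsection*{Deduction of Theorems~\ref{thm:main} and~\ref{thm:gcd}}
Fix $\sigma$, $\theta$ and $A\ge 1$, and let $3\le n\le(\log X)^2$. Suppose that
numbers $t_P$ satisfying (a) have been attached to the solutions of exponent $n$
with $u\ge X^A$. By Lemma~\ref{lem:baker}(ii), the values of $u$ are covered by
$O((\log X)^7)$ intervals $[V,V^{1.1}]$. The values of $\log t_P$ are covered by
$O(X^\theta\log X)$ intervals of length $X^{-\theta}/2$. Therefore
\begin{equation}\label{eqn:cover}
\text{these solutions fall into $O(X^{\theta+\varepsilon})$ clusters, each with
$V\ge X^A$.}
\end{equation}

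\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We may assume that $N>100k^3$. By Lemma~\ref{lem:baker}(i) it is enough to obtain
the bound $O(X^{99k^3/N+\varepsilon})$ for each exponent $n$ in the range
$N\le n\le(\log X)^2$, uniformly in $n$. Put $\sigma=k^2+2$, $\alpha=1$ and
$t_P=2^{-k}da^k$. Then (a) holds by Lemma~\ref{lem:descent}(i).

Let $\theta$ be as in Proposition~\ref{prop:gap}(i), so that
$\theta\le 40k\sigma/N\le 50k^3/N$. By \eqref{eqn:cover}, the proposition and
Lemma~\ref{lem:descent}(ii), the solutions with $u\ge X^{80\sigma}$ involve
$O(X^{\theta+\varepsilon})$ values of $d$.

If $u<X^{80\sigma}$ then $y^n\ll X^{80k\sigma+1}\le X^{99k^3}$. So there are
$O(X^{99k^3/N})$ choices for $y$. Each allows $O(X^\varepsilon)$ values of $d$,
because $d\mid 2^k\lambda y^n$.
\end{proof}

\begin{lem}\label{lem:fixed}
Fix positive integers $n$, $\alpha$, $\sigma$ such that $n\ge 10^7\sigma$, and
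such that $n\ge 4k$ or $n\mid k$. Suppose that positive rationals $t_P$
satisfying \textup{(a)} are attached to the solutions of exponent $n$ with
$u\ge 1$, and that each value of $t_P$ arises from $O(X^\varepsilon)$ values of
$d$. Then the non-trivial solutions of exponent $n$ involve $O(X^{2/3})$ values
of $d$.
\end{lem}
\begin{proof}
Let $A=2560\sigma$ and $\theta=1280\sigma/n<10^{-3}$. Then
$9\sqrt{A/n}\le 0.144$. By Lemmas~\ref{lem:small} and~\ref{lem:curve}, the
non-trivial solutions with $u\le X^A$ involve $O(X^{0.644+\varepsilon})$ values
of $d$.

The other solutions fall into $O(X^{\theta+\varepsilon})$ clusters, to which we
apply Proposition~\ref{prop:gap}(ii). Its proof in Section~\ref{sec:end} shows
that we may take $\Delta=1$ if $V\ge X^{1280k\sigma}$. If $V$ is smaller, then
$u\le X^{O(1)}$, and Lemma~\ref{lem:curve} applies to the zeros of $\Delta$. In
both cases the solutions with $\Delta\ne 0$ involve $O(X^\varepsilon)$ values of
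$d$. So each cluster contributes $O(X^{1/2+\varepsilon})$ values of $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By part (i), the exponents $n\ge 200k^3$ contribute $O(X^{1/2})$ values of $d$.
It remains to treat one fixed $n\ge 10^{15}k$. The pairs
$(\alpha,\beta)\in\Z^2$ with $\beta\equiv k\alpha\pmod n$ form a lattice of
determinant $n$. By Minkowski's theorem it contains a non-zero pair with
\[
0\le\alpha\le\sqrt{kn},\qquad |\beta|\le\sqrt{n/k}.
\]
If $\alpha=0$ or $\alpha=\beta$, then $\beta\ne 0$ and $n\mid(k-1)\beta$. This is
impossible, as $(k-1)|\beta|<n$. So $\alpha\ge 1$ and $\beta\ne\alpha$.

Put $t_P=(2^{-k}d)^\alpha a^\beta$ and $\sigma=\lfloor 3\sqrt{kn}\rfloor$. Then
$n\ge 10^7\sigma$. We have $H(t_P)\ll X^{2\sqrt{kn}}$, and so
$H(t_P)\le X^\sigma$. Raising \eqref{eqn:power} to the power $\alpha$ shows that
$t_P\Phi(s_P)^\alpha$ is an $n$-th power. No solution of exponent $n$ is trivial,
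so Lemmas~\ref{lem:descent}(ii) and~\ref{lem:fixed} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
Replacing $n$ by $\gcd(n,k)$, we may suppose that $n$ is a fixed divisor of $k$
with $n\ge 10^7$. Then $d\,\Phi(s_P)=(2/u)^ky^n$ is an $n$-th power. Apply
Lemma~\ref{lem:fixed} with $t_P=d$ and $\alpha=\sigma=1$.
\end{proof}

\section{The auxiliary function}\label{sec:aux}

\subsection*{Polynomial functions on a finite set}
For a finite set $S\subset\R^2$, let $h_S(D)$ be the dimension of the space of
functions on $S$ given by real polynomials of degree less than $D$. The following
facts are standard. What matters to us is that they are uniform in $S$.

\begin{lem}\label{lem:hilbert}
Let $D$ and $m$ be positive integers.
\begin{enumerate}
\item[(i)] $h_S(mD)\le m^2h_S(D)$.
\item[(ii)] There is a set of $h_S(D)$ monomials of degree less than $D$ such
that every monomial of degree less than $D$ agrees on $S$ with a linear
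combination of them having coefficients in $[-1,1]$.
\end{enumerate}
\end{lem}
\begin{proof}
Order the monomials by degree and then lexicographically. Call a monomial
standard if it does not agree on $S$ with a linear combination of earlier ones.
Then $h_S(D)$ is the number of standard monomials of degree less than $D$, and a
divisor of a standard monomial is standard. The map
$s_1^is_2^j\mapsto s_1^{\lfloor i/m\rfloor}s_2^{\lfloor j/m\rfloor}$ is at most
$m^2$-to-one, which gives (i). For (ii), choose a basis consisting of monomials
whose determinant, with respect to any one basis, is largest in absolute value,
and use Cramer's rule.
\end{proof}

\subsection*{The parameters}
Let $\cZ$ be a non-empty cluster as in Proposition~\ref{prop:gap}. We treat the
two parts of the proposition together, with the following choices.
\[
\begin{array}{c|cccc}
 & J & D & \kappa & \Omega\\ \hline
\text{part (i)} & \lceil N/(2k)\rceil & 1 & 1 & V^{1/2}\\
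\text{part (ii)} & n & k & 64 & V^{2k}
\end{array}
\]
In both parts $J$ is fixed, $J\le n$ and $J\theta=20\kappa\sigma$. Put
\[
\ell=\frac{\log\Omega}{\log X},\qquad
L=\Big\lfloor\frac{\ell}{\sigma}\Big\rfloor,\qquad
T=\Big\lfloor\frac{\ell}{2\theta}\Big\rfloor,\qquad
W=\Big\lceil\frac{3.9\,\ell}{\theta}\Big\rceil.
\]
The lower bounds for $V$ give $\ell\ge 40\sigma$, and
\begin{equation}\label{eqn:T}
T\ge J\ \text{ in part (i)},\qquad T\ge 2kn\ \text{ in part (ii)}.
\end{equation}
In particular $\ell/\theta\ge 2$. It follows that $W\le 5\ell/\theta$ and
$1.2L\ge\ell/\sigma$, whence
\begin{equation}\label{eqn:count}
4\kappa W\le J\ell/\sigma\le 1.2JL.
\end{equation}
Since $L$, $T$ and $W$ are $O(\log\Omega/\log X)$, any factor of size
$(\log X)^{O(L+T+W)}$ is $\Omega^{o(1)}$. Here and below, $o(1)$ tends to $0$ as
$X\to\infty$, uniformly in $n$, $V$ and $\cZ$.

Let $S=\{s_P : P\in\cZ\}$ and $h=h_S(D)\le D^2$. Choose a set $\cB$ of $h$
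monomials of degree less than $D$ that are linearly independent on $S$. For
$0\le j<J$ let $e_j$ be the fractional part of $\alpha j/n$, and put
\[
\varphi_{jf}(P)=\Phi(s_P)^{e_j}f(s_P)\qquad(f\in\cB).
\]

\begin{lem}\label{lem:phi}
\begin{enumerate}
\item[(i)] For each $P\in\cZ$, the numbers $t_P^{j/n}\varphi_{jf}(P)$ are
rational, with a common denominator of size $O(\den(t_P)\,\Omega^{1.1})$.
\item[(ii)] There are a set $\cG$ of at most $\kappa h$ monomials, and real
numbers $\beta_{jfg}=O(1)$ independent of $P$, such that
\[
\varphi_{jf}(P)=\sum_{g\in\cG}\beta_{jfg}\,g(s_P)+O(\Omega^{-3.9})
\qquad(P\in\cZ).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The number $z_j=t_P^{j/n}\Phi(s_P)^{e_j}$ is the product of
$(t_P\Phi(s_P)^\alpha)^{j/n}$ and an integral power of $\Phi(s_P)$. So it is
rational by (a). Let $e=\max e_j$. Since $\lambda u^k\Phi(s_P)\in\Z$, we have
\[
\ord_p(z_j)\ge-\ord_p(\den(t_P))-e\ord_p(\lambda u^k)
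\]
for every prime $p$. The least common denominator of the $z_jf(s_P)$ is thus at
most $\den(t_P)(\lambda u^k)^eu^{D-1}$. Here $e\le 1/(2k)$ in part (i) of the
proposition, and $e\le 1$ in part (ii). The first assertion follows from
$u\le V^{1.1}$.

The coordinates of $s_P$ are at most $X/V\le V^{-39/40}$. In part (i) we have
$\cB=\{1\}$ and $\Phi(s_P)^{e_j}=1+O(V^{-1.95})$, so we take $\cG=\{1\}$. In part
(ii) we replace $\Phi^{e_j}f$ by the terms of degree less than $8k$ in its Taylor
series at the origin. The error at $s_P$ is $O(V^{-7.8k})=O(\Omega^{-3.9})$. Now
apply Lemma~\ref{lem:hilbert}(ii) with $8k$ in place of $D$, and note that
$h_S(8k)\le 64h$ by Lemma~\ref{lem:hilbert}(i).
\end{proof}

\subsection*{The construction}
Given integers $A_{jfl}$, indexed by $0\le j<J$, $f\in\cB$ and $0\le l<L$, we
define functions on the half-plane $\operatorname{Re}\tau>0$ by
\[
\psi_{jf}(\tau)=\sum_{l=0}^{L-1}A_{jfl}\,\tau^{l+j/n},\qquad
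G_P(\tau)=\sum_{j,f}\varphi_{jf}(P)\,\psi_{jf}(\tau).
\]

\begin{lem}\label{lem:aux}
The $A_{jfl}$ can be chosen, not all zero, so that for every $P\in\cZ$ the
function $G_P$ vanishes to order at least $T$ at $\tau=t_P$.
\end{lem}
\begin{proof}
Let $t_0$ be one of the $t_P$, let $\mu=\max(1,t_0)^L$, and put
\[
R_g(w)=\sum_{j,f}\beta_{jfg}\,\psi_{jf}(t_0(1+w))\qquad(g\in\cG).
\]
If $|A_{jfl}|\le\Omega^{1.2}$ for all indices, then for $|w|\le 1/2$ we have
\begin{equation}\label{eqn:size}
|\psi_{jf}(t_0(1+w))|\le\mu\,\Omega^{1.2+o(1)},\qquad
|R_g(w)|\le\mu\,\Omega^{1.2+o(1)}.
\end{equation}
By Cauchy's inequality, the first $W$ Taylor coefficients of each $R_g$ then lie
in $[-\mu\Omega^{1.25},\mu\Omega^{1.25}]$. Cut this interval into at most
$\Omega^4$ pieces of length at most $\mu\Omega^{-2.7}$. The list of all these
coefficients falls into one of at most $\Omega^{4\kappa hW}$ boxes. There are
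more than $\Omega^{1.2JhL}$ integer arrays with $0\le A_{jfl}\le\Omega^{1.2}$. By
\eqref{eqn:count}, two of them give the same box, and we take their difference.

For this array \eqref{eqn:size} holds, and the first $W$ Taylor coefficients of
each $R_g$ are at most $\mu\Omega^{-2.7}$ in absolute value. For
$|w|\le 3X^{-\theta}$ we obtain
\[
|R_g(w)|\le 2\mu\,\Omega^{-2.7}+\mu\,\Omega^{1.2+o(1)}(6X^{-\theta})^W
\le\mu\,\Omega^{-2.7+o(1)}.
\]
Since $|g(s_P)|\le 1$, Lemma~\ref{lem:phi}(ii) and \eqref{eqn:size} now give
\[
|G_P(t_0(1+w))|\le\mu\,\Omega^{-2.7+o(1)}\qquad(P\in\cZ,\ |w|\le 3X^{-\theta}).
\]
By (c), the same bound holds for $G_P(t_P(1+w))$ when $|w|\le X^{-\theta}$. Let
$\gamma_m$ be the coefficient of $w^m$ in this last function, where $m<T$. By
Cauchy's inequality,
\begin{equation}\label{eqn:upper}
|\gamma_m|\le\mu\,\Omega^{-2.7+o(1)}X^{\theta T}\le\mu\,\Omega^{-2.2+o(1)}.
\end{equation}

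On the other hand,
\[
\gamma_m=\sum_{j,f,l}A_{jfl}\binom{l+j/n}{m}\,t_P^{\,l}\cdot
t_P^{j/n}\varphi_{jf}(P).
\]
The binomial coefficients become integers on multiplication by $n^{2m}$. So by
Lemma~\ref{lem:phi}(i), $\gamma_m$ is rational, with denominator at most
$\den(t_P)^L\,\Omega^{1.1+o(1)}$. Moreover
\[
\mu\den(t_P)^L\le(2H(t_P))^L\le\Omega^{1+o(1)}.
\]
Together with \eqref{eqn:upper}, this bounds the numerator of $\gamma_m$ by
$\Omega^{-0.1+o(1)}<1$. Hence $\gamma_m=0$.
\end{proof}

\section{End of the proof of Theorems~\ref{thm:main} and~\ref{thm:gcd}}
\label{sec:end}

It remains to prove Proposition~\ref{prop:gap}. We keep the notation of
Section~\ref{sec:aux}, with the $A_{jfl}$ given by Lemma~\ref{lem:aux}.

\subsection*{Two zero estimates}

\begin{lem}\label{lem:wronskian}
If $T\ge JD^2$, then $t_P$ takes $O(1)$ values on $\cZ$.
\end{lem}
\begin{proof}
Let $\rho$ be the dimension of the real span of the $\psi_{jf}$, so that
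$1\le\rho\le JD^2\le T$. Choose a basis from among the $\psi_{jf}$. Its Wronskian
with respect to $\tau\,\partial/\partial\tau$ is a power of $\tau$ times a
non-zero polynomial of degree at most $\rho L$. If $G_P$ is not identically zero,
then it belongs to another basis of the same space. So the Wronskian vanishes at
$t_P$ to order at least $T-\rho+1\ge T/\rho$. Such $P$ therefore give at most
$\rho^2L/T=O(1)$ values of $t_P$.

Let $\cZ'$ be the set of $P\in\cZ$ for which $G_P$ vanishes identically, and let
$S'=\{s_P : P\in\cZ'\}$. The exponents $l+j/n$ are distinct, and
$\Phi(s_P)\ne 0$. So each of the polynomials $\sum_{f\in\cB}A_{jfl}f$ vanishes on
$S'$. At least one of them does not vanish on all of $S$, because $\cB$ is
linearly independent on $S$. Thus $h_{S'}(D)<h_S(D)$. Now $\cZ'$ is a cluster
with the same parameters as $\cZ$, and if it is non-empty we repeat the
construction with $\cZ'$ in place of $\cZ$. After at most $D^2$ steps no
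solutions remain.
\end{proof}

\begin{lem}\label{lem:norm}
In part \textup{(ii)} of Proposition~\ref{prop:gap}, the conclusion holds if
$V\le X^{1280k\sigma}$.
\end{lem}
\begin{proof}
Here $L=O(1)$. Consider the polynomial
\[
Q(\xi,\eta,s)=\sum_{j,f,l}A_{jfl}\,\xi^{nl+j}\,\eta^{ne_j}f(s).
\]
As $ne_j\equiv\alpha j\pmod n$, we have
$Q(\xi,\zeta\eta,s)=Q(\zeta^\alpha\xi,\eta,s)$ whenever $\zeta^n=1$. Hence
$\prod_{\zeta^n=1}Q(\zeta\xi,\eta,s)$ is a polynomial in $\xi^n$, $\eta^n$ and
$s$, with rational coefficients. Replace $\xi^n$ by $\tau$ and $\eta^n$ by
$\Phi(s)$, and call the result $\Psi(\tau,s)$. Its total degree is $O(1)$. By
\eqref{eqn:T}, its degree in $s$ is at most
\[
n(k-1)+k(n-1)<T.
\]
Also $\Psi\ne 0$, since substituting the power series $\Phi(s)^{1/n}$ for $\eta$
makes each factor $Q(\zeta\xi,\eta,s)$ a non-zero element of the domain
$\mathbb{C}[[s_1,s_2]][\xi]$.

For $P\in\cZ$ we have
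\[
\Psi(\tau,s_P)=\prod_{\zeta^n=1}Q\big(\zeta\tau^{1/n},\Phi(s_P)^{1/n},s_P\big),
\]
and the factor with $\zeta=1$ is $G_P(\tau)$. So $\Psi(\cdot,s_P)$ vanishes to
order at least $T$ at $t_P$.

Write $\Psi=\Psi_0(\tau)\Psi_1(\tau,s)$, where every irreducible factor of
$\Psi_1$ involves $s$. Let $\Psi_2$ be the product of the distinct irreducible
factors of $\Psi_1$. Each has multiplicity less than $T$, so
$\Psi_1\mid\Psi_2^{T-1}$. Unless $t_P$ is one of the $O(1)$ roots of $\Psi_0$, it
follows that both $\Psi_2$ and $\partial\Psi_2/\partial\tau$ vanish at
$(t_P,s_P)$. If $\Psi_2$ involves $\tau$, let $\Delta_0(s)$ be the resultant of
these two polynomials with respect to $\tau$. It is non-zero because $\Psi_2$ is
squarefree. Otherwise let $\Delta_0=\Psi_2$. Then $\Delta_0(s_P)=0$ whenever
$\Psi_0(t_P)\ne 0$, and we take
$\Delta(d,u)=u^{\deg\Delta_0}\Delta_0(d/u,1/u)$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:gap}}
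In part (i) we have $D=1$ and $T\ge J$, so Lemma~\ref{lem:wronskian} applies. In
part (ii), suppose first that $V\ge X^{1280k\sigma}=X^{kn\theta}$. Then
$T\ge nk^2=JD^2$, and Lemma~\ref{lem:wronskian} gives the conclusion with
$\Delta=1$, as was asserted in the proof of Lemma~\ref{lem:fixed}. Smaller $V$
are covered by Lemma~\ref{lem:norm}. This proves the proposition, and with it
Theorems~\ref{thm:main} and~\ref{thm:gcd}. \qed

\end{document}
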